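\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}

\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\def\dist{\operatorname{dist}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{A simpler counterexample to the weak coarse Menger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph does not have $k$ paths between two sets $S,T$ of vertices, pairwise at distance at least $c$. The weak coarse Menger conjecture said that $S$ can then be separated from $T$ by a bounded number of balls of bounded radius, with both bounds depending only on $k$ and $c$. Nguyen, Scott and Seymour disproved this for $k=c=3$, by nesting many copies of their earlier counterexample to the coarse Menger conjecture.

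We give a short, self-contained proof of their theorem. Our graph is a binary tree with a matching added between each pair of sibling subtrees. It has as many vertex-disjoint $S-T$ paths as we like, but no three $S-T$ paths pairwise at distance at least three. Its maximum degree is at most five, so the conjecture fails even for graphs of bounded degree.
\end{abstract}

\section{Introduction}

Let $S,T$ be sets of vertices in a graph $G$. By Menger's theorem~\cite{menger}, the only obstruction to finding $k$ vertex-disjoint $S-T$ paths is a set of fewer than $k$ vertices that meets every $S-T$ path. Is there a similar obstruction to finding $k$ paths that are far apart?\footnote{Graphs are finite. An {\em $S-T$ path} has one end in $S$ and the other in $T$; a single vertex of $S\cap T$ counts as such a path. For vertex sets or subgraphs $A,B$ of $G$, we write $\dist_G(A,B)$ for the least number of edges in a path of $G$ from $A$ to $B$.}

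Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{wollan} and Georgakopoulos and Papasoglu~\cite{agelos} independently conjectured that the obstruction should be a set of fewer than $k$ balls of bounded radius, and proved this for $k=2$. Nguyen, Scott and Seymour~\cite{counterex} found a counterexample with $k=3$, and suggested allowing more balls. This became known as the weak coarse Menger conjecture:

\begin{thm}\label{weakconj}
{\bf False conjecture:} Given integers $k,c\ge 1$, one can choose $\ell,m\ge 1$ so that for every graph $G$ and all $S,T\subseteq V(G)$, at least one of the following holds:
\begin{itemize}
\item some $k$ paths between $S,T$ are pairwise at distance at least $c$;
\item some $X\subseteq V(G)$ with $|X|\le m$ is within distance $\ell$ of every $S-T$ path.
\end{itemize}
\end{thm}

The same three authors later refuted it~\cite{weak}, by proving:

\begin{thm}\label{mainthm}
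Let $\ell,m\ge 1$ be integers. Then some graph $G$ has subsets $S,T\subseteq V(G)$ such that:
\begin{itemize}
\item among any three $S-T$ paths, some two are at distance at most two; and
\item whenever $X\subseteq V(G)$ and $|X|\le m$, some $S-T$ path $P$ satisfies $\dist_G(P,X)>\ell$.
\end{itemize}
\end{thm}

Their proof has three parts. It starts from the example of~\cite{counterex}, which needs an induction of its own. It nests copies of that example inside one another, and obtains the first bullet by projecting paths back to the original example. Finally, it obtains the second bullet by another induction, with a case analysis of where the balls lie. Albrechtsen and Davies~\cite{grid} showed that a subgraph of the same construction also works, using a similar argument. We know of no other proof.

Our aim is to prove \ref{mainthm} more simply. We will deduce it from the following statement, which does not mention balls:

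\begin{thm}\label{bounded}
For each integer $n\ge 1$ there is a graph $G_n$ with maximum degree at most five, and $S,T\subseteq V(G_n)$, such that:
\begin{itemize}
\item among any three $S-T$ paths, some two are at distance at most two; and
\item there are $n$ vertex-disjoint $S-T$ paths.
\end{itemize}
\end{thm}

Since the degrees are bounded, a few balls contain only a few vertices, and so they must miss one of the $n$ paths. Thus the second bullet of \ref{mainthm} becomes a matter of counting, and all that remains is one short induction, for the first bullet. The degree bound also settles a problem left open in~\cite{weak}, and disproves a conjecture of Hendrey, Norin, Steiner and Turcotte~\cite{turcotte}; see section~3.

Several ideas come from Nguyen, Scott and Seymour~\cite{counterex}. They used a binary tree with its root in $S\cap T$, and showed by induction on subtrees that one of any two distant $S-T$ paths uses the root, exploiting the fact that the children of the root are at distance two. In their graph, two strands change places between one subtree and the next. What is new here is to run a strand through every vertex of the tree, to reverse the order of all the strands between sibling subtrees, and to analyse the reversal by parity. The remark that counting disposes of balls when degrees are bounded appears in~\cite{turcotte}.

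\section{The counterexample}

Take a complete binary tree with root $r$, in which every path from $r$ to a leaf has $n$ vertices, and every non-leaf has a left child and a right child. For each vertex $v$, let $L(v)$ be the path from $v$ to a leaf that always steps to the left child, and let $R(v)$ be the one that always steps to the right child.

Let $v$ be a non-leaf, with left child $x$ and right child $y$. List the vertices of $R(x)$ {\em from top to bottom} as $a_1\LL a_h$, and the vertices of $L(y)$ {\em from bottom to top} as $b_1\LL b_h$; so $a_1=x$ and $b_h=y$. Add the edges $a_1b_1\LL a_hb_h$, and call them the {\em rungs of $v$}. Doing this for every non-leaf $v$ gives the graph $G_n$. Let $S,T$ be the vertex sets of $L(r),R(r)$ respectively. (See figure~\ref{fig:G4}.)

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \i in {1,3,5,7,9,11,13,15} {\coordinate (v\i) at (\i,0);}
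\foreach \i in {2,6,10,14} {\coordinate (v\i) at (\i,1.2);}
\foreach \i in {4,12} {\coordinate (v\i) at (\i,3);}
\coordinate (v8) at (8,4.4);
\foreach \i/\j in {8/4,8/12,4/2,4/6,12/10,12/14,2/1,2/3,6/5,6/7,10/9,10/11,14/13,14/15}
  {\draw (v\i)--(v\j);}
\foreach \i/\j in {1/3,5/7,9/11,13/15,2/5,3/6,10/13,11/14,4/9,6/10,7/12}
  {\draw[dashed,thick] (v\i)--(v\j);}
\foreach \i in {1,...,15} {\fill (v\i) circle (2.8pt);}
\node[above=2pt] at (v8) {$r\in S\cap T$};
\node[left=3pt] at (v1) {$S$};
\node[left=3pt] at (v2) {$S$};
\node[left=3pt] at (v4) {$S$};
\node[right=3pt] at (v15) {$T$};
\node[right=3pt] at (v14) {$T$};
\node[right=3pt] at (v12) {$T$};
\node[above=3pt] at (v4) {$a_1$};
\node[left=4pt] at (v6) {$a_2$};
\node[below=2pt] at (v7) {$a_3$};
\node[below=2pt] at (v9) {$b_1$};
\node[right=4pt] at (v10) {$b_2$};
\node[above=3pt] at (v12) {$b_3$};
\end{tikzpicture}
\caption{The graph $G_4$. The rungs are dashed, and $a_1b_1,a_2b_2,a_3b_3$ are the rungs of $r$.}\label{fig:G4}
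\end{figure}

The construction is symmetric under exchanging left and right. Let $G(v)$ denote the subgraph induced on $v$ and its descendants. If $v\ne r$, then $G(v)$ is a copy of $G_d$ for some $d<n$, with root $v$, and with $L(v),R(v)$ in the roles of $S,T$. The main step is:

\begin{thm}\label{twopaths}
If $P,Q$ are $S-T$ paths of $G_n$ with $\dist_{G_n}(P,Q)\ge 3$, then one of them contains $r$.
\end{thm}
\Proof
We use induction on $n$. The case $n=1$ is trivial, so let $n\ge 2$, and suppose that $P,Q$ both avoid $r$. Say that a path {\em crosses} a vertex $v$ if it includes a path of $G(v)$ between $L(v)$ and $R(v)$. Distances do not decrease on passing to a subgraph, so the inductive hypothesis gives:

\medskip
\noindent(1) {\em If $v\ne r$, and $P,Q$ both cross $v$, then $v\in V(P\cup Q)$.}
\medskip

Let $x,y$ be the left and right children of $r$, and let $e_i=a_ib_i$ $(1\le i\le h)$ be the rungs of $r$, numbered as in the construction. These are the only edges between $G(x)$ and $G(y)$. Each of $P,Q$ runs from $L(x)$ to $R(y)$, and so it crosses both $x$ and $y$, and contains an odd number of $e_1\LL e_h$. By (1), $x,y\in V(P\cup Q)$. Since $x,y$ are both adjacent to $r$, they belong to the same path, say $P$. Hence $e_1$ and $e_h$ each have an end in $P$.

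\medskip
\noindent(2) {\em Let $1<i<h$ and $W\in\{P,Q\}$. If $W$ does not cross $a_i$, then it contains an even number of $e_i\LL e_h$. If $W$ does not cross $b_i$, then it contains an even number of $e_1\LL e_i$.}
\medskip

\noindent By symmetry it suffices to prove the first statement. An edge with exactly one end in $G(a_i)$ is either $a_{i-1}a_i$ or a rung of one of $r,a_1\LL a_{i-1}$. So either it is one of $e_i\LL e_h$, or its end in $G(a_i)$ belongs to $L(a_i)$. Consider those components of $W\cap G(a_i)$ that meet $R(a_i)$. None of them meets $L(a_i)$, since $W$ does not cross $a_i$; and none contains an end of $W$, since $G(a_i)$ is disjoint from $S\cup T$. Consequently $W$ enters and leaves each of them by two of $e_i\LL e_h$. This pairs up all the edges among $e_i\LL e_h$ that belong to $W$, and so proves (2).

\medskip
Say that $e_i$ is {\em free} if neither of its ends is in $P\cup Q$. In particular, $e_1,e_h$ are not free.

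\medskip
\noindent(3) {\em If $e_i$ is free, then $P\cup Q$ contains an odd number of $e_1\LL e_{i-1}$.}
\medskip

\noindent By (1), one of $P,Q$ does not cross $a_i$. By (2), this path contains an even number of $e_i\LL e_h$, and hence an odd number of $e_1\LL e_{i-1}$. Likewise, one of $P,Q$ does not cross $b_i$, and so contains an even number of $e_1\LL e_{i-1}$, because $e_i$ is free. This must be the other path, which proves (3).

\medskip
Divide the non-free members of $e_1\LL e_h$ into {\em runs}, that is, maximal sets with consecutive subscripts. Any two of $a_i,b_i,a_{i+1},b_{i+1}$ are at distance at most two, so each run shares vertices with only one of $P,Q$. The first and last runs share vertices with $P$. Every other run lies between two free rungs, and so, by (3), it contains an even number of edges of $P\cup Q$. Therefore every run contains an even number of edges of $Q$. But $Q$ contains an odd number of $e_1\LL e_h$, a contradiction. This proves \ref{twopaths}.~\bbox

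The other properties are easy:

\begin{thm}\label{manypaths}
$G_n$ has maximum degree at most five, and has $n$ vertex-disjoint $S-T$ paths.
\end{thm}
\Proof
A vertex lies in $R(x)$ for at most one left child $x$, and in $L(y)$ for at most one right child $y$. So it is incident with at most two rungs, and with at most three edges of the tree.

We find the paths by induction on $n$, the case $n=1$ being trivial. Let $x,y$ be the left and right children of $r$. There are $n-1$ disjoint paths of $G(x)$ between $L(x),R(x)$, and each of the $n-1$ vertices of $R(x)$ is an end of one of them. The same holds for $G(y)$ and $L(y)$. The rungs of $r$ join these paths in pairs, making $n-1$ disjoint $S-T$ paths that avoid $r$; and $r$ by itself is one more. This proves \ref{manypaths}.~\bbox

If three $S-T$ paths were pairwise at distance at least three, then two of them would avoid $r$, contrary to \ref{twopaths}. Together with \ref{manypaths}, this proves \ref{bounded}.

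\bigskip
\noindent{\bf Proof of \ref{mainthm}.}\ \ Let $n=5^{\ell+1}m$ and $G=G_n$. The first bullet holds by \ref{bounded}. If $X\subseteq V(G)$ and $|X|\le m$, the number of vertices within distance $\ell$ of $X$ is at most
$$m(1+5+\cdots+5^{\ell})<n.$$
So one of the $n$ disjoint $S-T$ paths contains none of them. This proves \ref{mainthm}.~\bbox

\section{What is still open?}

The graphs $G_n$ close off one of the possible ways to rescue \ref{weakconj}, and suggest some further questions.

\subsection*{Bounded degree}
The construction of~\cite{weak} can be arranged to have just one vertex of large degree, and it was left open there whether that vertex can be eliminated. By \ref{bounded}, no such vertex is needed. Indeed, \ref{bounded} refutes the following conjecture of Hendrey, Norin, Steiner and Turcotte~\cite{turcotte}:

\begin{thm}\label{degconj}
{\bf False conjecture:} Given $c,\Delta\ge 1$, one can choose $C>0$ so that for every $k\ge 1$, every graph $G$ with maximum degree at most $\Delta$, and all $S,T\subseteq V(G)$, at least one of the following holds:
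\begin{itemize}
\item some $k$ paths between $S,T$ are pairwise at distance at least $c$;
\item some set of fewer than $Ck$ vertices meets every $S-T$ path.
\end{itemize}
\end{thm}
To see this, take $k=c=3$, $\Delta=5$, and $G=G_n$ with $n\ge 3C$. The value $c=3$ is best possible, since \ref{degconj} was proved for $c=2$ in~\cite{turcotte}, and by Gartland, Korhonen and Lokshtanov~\cite{gartland}. We do not know whether ``five'' can be replaced by ``three'' in \ref{bounded}.

\subsection*{Distance two}
For graphs of unbounded degree, the case $c=2$ of \ref{weakconj} is still open, as far as we know. The proof of \ref{twopaths} needs the children of $r$ to be close to each other, without offering the paths a short cut between them. Joining them by an edge would create such a short cut, so the argument does not apply when $c=2$.

\subsection*{Smaller examples}
The price of simplicity is size: $G_n$ has $2^n-1$ vertices, so our example for \ref{mainthm} is doubly exponential in $\ell$, while that of~\cite{weak} is singly exponential. How small can a graph satisfying \ref{bounded} be, as a function of $n$? Whatever their size, such graphs must contain arbitrarily large complete minors as $n$ grows. This is because \ref{weakconj} holds for every class of graphs that excludes a fixed minor, by a theorem of Liu~\cite{liu} (see also Bla\v{z}ej, Pilipczuk and Protopapas~\cite{bpp} for graphs of bounded genus).

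\end{document}
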